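\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm,enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}
\newtheorem{remark}[lemma]{Remark}
\setlist{noitemsep,topsep=3pt}

\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\tA}{\bm{A}}
\newcommand{\tB}{\bm{B}}
\newcommand{\tC}{\bm{C}}
\newcommand{\at}{{\bm{a}}}
\newcommand{\bt}{{\bm{b}}}
\newcommand{\ct}{{\bm{c}}}
\newcommand{\dt}{{\bm{d}}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ar}{\operatorname{ar}}
\newcommand{\atp}{\mathsf{atp}}
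\newcommand{\stp}{\mathsf{stp}}
\newcommand{\GFC}{\mathsf{GF}(\mathsf{C})}
\newcommand{\para}[1]{\medskip\noindent\textbf{#1}}

\title{A Short Proof of the Characterizations of\\ Relational Color Refinement}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Relational Color Refinement (RCR) extends Color Refinement from graphs to
relational structures. Scheidt and Schweikardt, who introduced it, proved that it
has the same distinguishing power as homomorphism counts from acyclic structures,
as the guarded fragment of counting logic, and as a bijective game. They also
showed that it can be run in time $O(N\log N)$ on structures with $N$ tuples.

We give a short proof of all these results. It rests on one elementary criterion
for a family of functions on tuples to determine the colors of RCR. We apply the
criterion three times: to homomorphism counts, to formulas, and to the color
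classes of a sparse graph. The characterizations are proved from the definitions,
with no appeal to the corresponding theorems on graphs.
\end{abstract}

\section{Introduction}\label{sec:intro}

\noindent\textbf{Color Refinement} sorts the vertices of a graph into classes,
and keeps splitting a class as long as two of its members differ in their number
of neighbors in some class. It separates two graphs exactly if two-variable
counting logic does~\cite{IL90,CFI92}, and exactly if the number of homomorphisms
from some tree does~\cite{Dvo10,DGR18}.

\para{Relational Color Refinement} (RCR, for short) was introduced by Scheidt and
Schweikardt~\cite{SS25}. It colors the tuples of a relational structure, and it
records for any two overlapping tuples the positions at which they agree. The
following theorems from~\cite{SS25} hold for every finite relational
signature~$\sigma$. (Remark~\ref{rem:rounds} corrects an off-by-one error in the
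definition of ``distinguishes''.)

\begin{maintheorem}\label{thm:hom}
RCR distinguishes two $\sigma$-structures $\A$ and $\B$ if and only if
$\hom(\C,\A)\neq\hom(\C,\B)$ for some connected acyclic $\sigma$-structure $\C$.
\end{maintheorem}

\begin{maintheorem}\label{thm:logic}
Any two $\sigma$-structures $\A$ and $\B$ satisfy either all or none of the
following.
\begin{enumerate}
\item RCR distinguishes them.
\item Some sentence of the guarded counting logic $\GFC$ is true in $\A$ and
false in $\B$.
\item The Guarded-Game on $\A,\B$ is won by Spoiler.
\end{enumerate}
\end{maintheorem}

\begin{maintheorem}\label{thm:time}
For fixed $\sigma$, the stable color classes of RCR on a $\sigma$-structure $\A$
with $N$ tuples can be computed in time $O(N\log N)$.
\end{maintheorem}

\para{Contributions.}
We give a shorter proof of these three theorems. In~\cite{SS25}, each has its own
technical core. Theorem~\ref{thm:hom} is reduced to the tree theorem for colored
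multigraphs, and the distinguishing tree is turned into a structure by an
inversion over a poset of ``prints''. Theorem~\ref{thm:logic} uses a defining
formula for each color of each round. Theorem~\ref{thm:time} uses a
round-by-round simulation, based on a recursive matching of neighborhoods.

We replace all three by one lemma (Lemma~\ref{lem:test}). RCR asks how many
tuples agree with a given tuple in \emph{exactly} the prescribed positions. It is
much easier to ask for agreement in \emph{at least} these positions: a structure
does so by identifying elements, a formula by reusing variables, and a graph by a
path through a common projection. The lemma says that a family of functions which
is closed under products and answers the easier question already determines the
colors. In particular, we never build a structure or a formula that enforces an
exact overlap. A second lemma (Lemma~\ref{lem:bij}) gives the converse directions
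of Theorems~\ref{thm:hom} and~\ref{thm:logic}. These two theorems are proved
without any external result. For Theorem~\ref{thm:time} we use, as
does~\cite{SS25}, the standard fast algorithm for Color Refinement on graphs.

Section~\ref{sec:prelim} fixes notation, and Section~\ref{sec:rcr} defines RCR
and proves the two lemmas. Sections~\ref{sec:hom}, \ref{sec:logic}
and~\ref{sec:time} derive Theorems~\ref{thm:hom}, \ref{thm:logic}
and~\ref{thm:time}. Section~\ref{sec:final} concludes.

\para{Related work.}
The ingredients of our proof are known. Gluing labeled graphs and interpolating
their homomorphism counts is a classical technique~\cite{Dvo10,Lov12}. Our
interpolation step is essentially the Vandermonde interpolation lemma of Grohe,
Rattan and Seppelt~\cite{GRS25}, and related methods were applied to hypergraphs
in~\cite{SS23}. The passage from ``at least'' to ``exactly'' occurs
in~\cite{SS25}, inside the construction of the color-defining formulas. Our
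Lemmas~\ref{lem:bij}, \ref{lem:tuplewise}, \ref{lem:game} and~\ref{lem:ef} are
versions of arguments given there, the last two in the tradition of bijective
games~\cite{Hel96}. The graph of Section~\ref{sec:time} is a variant of the graph
of ``slices'' in~\cite{SS25}. What we add is the common criterion, and the
observation that one gluing operation (Lemma~\ref{lem:glue}) verifies it for
acyclic structures.

Kozachinskiy~\cite{Koz25} gives another short proof of the tree theorem on
graphs. Aivasiliotis et al.~\cite{ACG26} extend Theorem~\ref{thm:hom} to bounded
generalized hypertree width. Like~\cite{SS25}, they pass through binary
structures and classical Color Refinement.

\section{Preliminaries}\label{sec:prelim}

\noindent\textbf{Basic notation.}
Let $[k]=\{1,\dots,k\}$. A tuple $\at=(a_1,\dots,a_k)$ has arity $\ar(\at)=k$,
and maps are applied to tuples entrywise. Double braces denote multisets, and
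$\one_Y$ is the indicator function of a set $Y$.

\para{Relational structures.}
We fix a finite non-empty signature $\sigma$ of relation symbols with positive
arities, the largest of which is $r$. A structure $\A$ has a finite non-empty
universe $V(\A)$ and a relation $R^\A\subseteq V(\A)^{\ar(R)}$ for each
$R\in\sigma$. Its set of tuples is $\tA=\bigcup_R R^\A$, and likewise for other
letters. As in~\cite{SS25}, every element must occur in some tuple. A structure
is \emph{connected} if the graph that joins elements occurring in a common tuple
is connected. A \emph{homomorphism} from $\C$ to $\A$ is a map
$h\colon V(\C)\to V(\A)$ with $h(R^\C)\subseteq R^\A$ for all $R$. Their number
is $\hom(\C,\A)$.

\para{Types.}
The \emph{atomic type} and the \emph{similarity type} of tuples over $V(\A)$ are
\[
\atp(\at)=\{R\in\sigma:\at\in R^\A\},\qquad
\stp(\at,\ct)=\{(i,j):a_i=c_j\},\qquad \stp(\at)=\stp(\at,\at).
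\]
For $\at\in\tA$, the set $\atp(\at)$ is non-empty and so determines $\ar(\at)$.
A \emph{pattern} is any non-empty set $\tau\subseteq[r]\times[r]$.

\section{Two Lemmas on Relational Color Refinement}\label{sec:rcr}

\noindent\textbf{Relational Color Refinement} gives each $\at\in\tA$ the colors
$\varrho_0(\at)=(\atp(\at),\stp(\at))$ and
\[
\varrho_{i+1}(\at)=\Bigl(\varrho_i(\at),\
\{\!\!\{(\stp(\at,\ct),\varrho_i(\ct)):
\ct\in\tA,\ \stp(\at,\ct)\neq\emptyset\}\!\!\}\Bigr).
\]
It \emph{distinguishes} $\A$ and $\B$ if, for some $i$, the multisets of
$\varrho_i$-colors on $\tA$ and on $\tB$ differ.

From now on we fix $\A$ and $\B$, with disjoint universes, and put
$X=\tA\cup\tB$. A tuple of $\A$ shares no entry with a tuple of $\B$, so $\ct$
may as well range over $X$ in the definition of $\varrho_{i+1}$. For
$\at,\bt\in X$, write $\at\sim\bt$ if $\varrho_i(\at)=\varrho_i(\bt)$ for all
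$i$. The classes of $\sim$ are the \emph{stable classes}. Since $X$ is finite and
$\varrho_{i+1}$ refines $\varrho_i$, they are the color classes of $\varrho_i$
for all large $i$. This has two consequences.

First, RCR does not distinguish $\A$ and $\B$ if and only if every stable class
$K$ is \emph{balanced}, that is, $|K\cap\tA|=|K\cap\tB|$. Second, let
$n_\at(\tau,K)=|\{\ct\in K:\stp(\at,\ct)=\tau\}|$ for $K\subseteq X$. Then
\begin{equation}\label{eq:stable}
\at\sim\bt\ \Longrightarrow\ n_\at(\tau,K)=n_\bt(\tau,K)
\quad\text{for all patterns $\tau$ and stable classes $K$.}
\end{equation}

\begin{remark}\label{rem:rounds}
Let $i_\A$ be the first $i$ for which $\varrho_i$ and $\varrho_{i+1}$ induce the
same partition of $\tA$. The arXiv text of~\cite{SS25} compares only the rounds
$i\le\max\{i_\A,i_\B\}$, which is one round too few. Let $\A$ consist of two
directed $2$-cycles and let $\B$ be a directed $4$-cycle. Then $i_\A=i_\B=0$ and
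round $0$ shows no difference. Yet the directed $2$-cycle, which is acyclic in
the sense of Section~\ref{sec:hom}, maps to $\A$ and not to $\B$.

With one more round, that definition agrees with ours. Suppose that the multisets
agree in round $j+1$, where $j=i_\A$. Then every $\varrho_{j+1}$-color on $X$
occurs on $\tA$, where it is determined by its first component. So $\varrho_j$
and $\varrho_{j+1}$ induce the same partition of $X$, and hence so do all later
rounds. The classes of this partition are balanced.
\end{remark}

\para{From colors to bijections.}
The first lemma states what equal colors provide.

\begin{lemma}\label{lem:bij}
Suppose that RCR does not distinguish $\A$ and $\B$. Let $\at\in\tA$ and
$\bt\in\tB$ with $\at\sim\bt$, or let $\at=\bt=()$. Then there is a bijection
$\pi=\pi_{\at,\bt}\colon\tA\to\tB$ such that $\ct\sim\pi(\ct)$ and
$\stp(\at,\ct)=\stp(\bt,\pi(\ct))$ for all $\ct\in\tA$.
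\end{lemma}

\begin{proof}
Let $K$ be a stable class. For $\tau\ne\emptyset$, the sets
$\{\ct\in K\cap\tA:\stp(\at,\ct)=\tau\}$ and
$\{\ct\in K\cap\tB:\stp(\bt,\ct)=\tau\}$ have the same size,
by~\eqref{eq:stable} or because both are empty. As $K$ is balanced, subtraction
gives the same for $\tau=\emptyset$. Match up these sets for all $K$ and $\tau$.
\end{proof}

\para{From functions to colors.}
The second lemma is the criterion. Write $\one_R$ for the indicator function of
$R^\A\cup R^\B$ on $X$. For a pattern $\tau$ and $f\colon X\to\mathbb{Q}$, define
\[
(S_\tau f)(\at)=\sum_{\ct\in X:\ \tau\subseteq\stp(\at,\ct)}f(\ct).
\]
Since $\tau\neq\emptyset$, only tuples from the same structure as $\at$
contribute to this sum.

\begin{lemma}\label{lem:test}
Let $F$ be a set of functions $X\to\mathbb{Q}$, and write $\at\approx\bt$ if
$f(\at)=f(\bt)$ for all $f\in F$. Suppose that
\begin{enumerate}[label=\textup{(F\arabic*)},leftmargin=3.5em]
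\item $F$ contains all $\one_R$ and is closed under pointwise products, and
\item $S_\tau f$ is constant on each $\approx$-class, for all $f\in F$ and all
patterns $\tau$.
\end{enumerate}
Then $\at\approx\bt$ implies $\at\sim\bt$. If, in addition,
\begin{enumerate}[label=\textup{(F\arabic*)},leftmargin=3.5em,start=3]
\item $\sum_{\at\in\tA}f(\at)=\sum_{\bt\in\tB}f(\bt)$ for all $f\in F$,
\end{enumerate}
then RCR does not distinguish $\A$ and $\B$.
\end{lemma}

\begin{proof}
Let $K$ be an $\approx$-class. Pick $\ct\in K$ and $R\in\atp(\ct)$, and for each
$\dt\in X\setminus K$ pick $f_\dt\in F$ with $f_\dt(\ct)\neq f_\dt(\dt)$. Then
\[
\one_K=\one_R\cdot\prod_{\dt\in X\setminus K}
\frac{f_\dt-f_\dt(\dt)}{f_\dt(\ct)-f_\dt(\dt)}.
\]
Multiplying out and using (F1), we see that $\one_K$ is a linear combination of
members of $F$. So (F2) holds for $f=\one_K$, and so does (F3) if it is assumed.
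The latter says that $K$ is balanced. Hence the second assertion follows from the
first, which we now prove.

Let $\at\approx\bt$. We have
$(S_\tau\one_K)(\at)=\sum_{\tau'\supseteq\tau}n_\at(\tau',K)$, and likewise for
$\bt$. These two sums are equal for every pattern $\tau$, so downward induction
on $|\tau|$ gives
\begin{equation}\label{eq:exact}
n_\at(\tau,K)=n_\bt(\tau,K)
\quad\text{for all patterns $\tau$ and $\approx$-classes $K$.}
\end{equation}
By (F1), $\atp(\at)=\atp(\bt)$. Apply~\eqref{eq:exact} to $\tau=\stp(\at)$ and
the class $K$ of $\at$. The left side is positive, so some $\ct\in K$ has
$\stp(\bt,\ct)=\stp(\at)$. The three tuples have the same arity, and $\stp(\at)$
contains $(j,j)$ for every position $j$. Thus $\ct=\bt$ and
$\stp(\bt)=\stp(\at)$. This shows that $\varrho_0$ is constant on each
$\approx$-class. If $\varrho_i$ is constant on each $\approx$-class, then
by~\eqref{eq:exact} so is $\varrho_{i+1}$.
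\end{proof}

\section{Connection to Homomorphism Counts}\label{sec:hom}

\noindent\textbf{Acyclic structures.}
A \emph{join-tree} for $\C$ is a tree with node set $\tC$ in which, for every
element $u$ of $\C$, the nodes containing $u$ form a connected subtree. A
structure is \emph{acyclic} if it has a join-tree.

\para{Rooted counts.}
A \emph{rooted structure} $(\C,\ct)$ is a connected acyclic structure $\C$ with a
tuple $\ct\in\tC$. For $\at\in X$, let $\hom_{\C,\ct}(\at)$ be the number of
homomorphisms that send $\ct$ to $\at$, from $\C$ into whichever of $\A,\B$
contains $\at$. This function vanishes on tuples of arity other than $\ar(\ct)$.
Its sums over $\tA$ and over $\tB$ are $\hom(\C,\A)$ and $\hom(\C,\B)$. Let
$F_{\hom}$ consist of all functions $\hom_{\C,\ct}$ and the zero function.

Each direction of Theorem~\ref{thm:hom} needs one lemma.

\begin{lemma}\label{lem:glue}
If $f,g\in F_{\hom}$ and $\tau$ is a pattern, then
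$f\cdot S_\tau g\in F_{\hom}$.
\end{lemma}

\begin{lemma}\label{lem:tuplewise}
Let $T$ be a join-tree for $\C$. Call a map $\mu\colon\tC\to\tA$
\emph{consistent} if $\atp(\ct)\subseteq\atp(\mu(\ct))$ for all $\ct$, and
$\stp(\ct,\dt)\subseteq\stp(\mu(\ct),\mu(\dt))$ whenever $\ct,\dt$ are equal or
adjacent in $T$. The number of consistent maps is $\hom(\C,\A)$.
\end{lemma}

We first deduce the theorem and then prove the lemmas.

\begin{proof}[Proof of Theorem~\ref{thm:hom}]
Suppose that $\hom(\C,\A)=\hom(\C,\B)$ for all connected acyclic $\C$. This is
(F3) for $F_{\hom}$. The structure consisting of one $R$-tuple with distinct
entries shows that $\one_R\in F_{\hom}$. Let $f,g\in F_{\hom}$ be non-zero. If
their roots have different arities, then $fg=0$. If both roots have arity $k$,
then $fg=f\cdot S_\delta g$ for $\delta=\{(1,1),\dots,(k,k)\}$. So
Lemma~\ref{lem:glue} gives (F1). For (F2), let $\at\approx\bt$ and pick
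$R\in\atp(\at)=\atp(\bt)$. By Lemma~\ref{lem:glue}, the function
$\one_R\cdot S_\tau f$ lies in $F_{\hom}$, so it agrees on $\at$ and $\bt$, and
hence so does $S_\tau f$. By Lemma~\ref{lem:test}, RCR does not distinguish $\A$
and $\B$.

Conversely, suppose that RCR does not distinguish $\A$ and $\B$. Let $\C$ be any
acyclic structure, and root a join-tree for it at some $\ct_0$. Given any map
$\mu\colon\tC\to\tA$, we use Lemma~\ref{lem:bij} to define
$\mu'\colon\tC\to\tB$ from the root downwards:
\[
\mu'(\ct_0)=\pi_{(),()}(\mu(\ct_0)),\qquad
\mu'(\dt)=\pi_{\mu(\ct),\mu'(\ct)}(\mu(\dt))
\quad\text{for each child $\dt$ of $\ct$.}
\]
This is well defined because, inductively, $\mu(\ct)\sim\mu'(\ct)$. The inverse
bijections recover a unique $\mu$ from any $\mu'$ in the same order, so
$\mu\mapsto\mu'$ is a bijection. It preserves the atomic type and the similarity
type at each node, and the similarity type along each edge. So $\mu$ is
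consistent exactly if $\mu'$ is, and Lemma~\ref{lem:tuplewise} gives
$\hom(\C,\A)=\hom(\C,\B)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:glue}]
We may assume that $f=\hom_{\C,\ct}$, $g=\hom_{\D,\dt}$ and
$\tau\subseteq[\ar(\ct)]\times[\ar(\dt)]$, as otherwise $f\cdot S_\tau g=0$.
Take the disjoint union of $\C$ and $\D$, and factor it by the equivalence
relation generated by the pairs $(c_i,d_j)$ with $(i,j)\in\tau$. Let $q$ be the
quotient map, and let $\E$ be the resulting structure, with
$R^\E=q(R^\C)\cup q(R^\D)$.

A homomorphism from $\E$ to $\A$ is the same as a pair of homomorphisms
$h\colon\C\to\A$ and $h'\colon\D\to\A$ with $\tau\subseteq\stp(h(\ct),h'(\dt))$.
For $\at\in\tA$, the number of such pairs with $h(\ct)=\at$ is
$f(\at)\cdot(S_\tau g)(\at)$. The same holds for $\B$. So it suffices to show
that $(\E,q(\ct))$ is a rooted structure. It is connected because the images of
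$\C$ and $\D$ are connected and meet.

To see that $\E$ is acyclic, join a join-tree for $\C$ and one for $\D$ by the
edge $\{\ct,\dt\}$, and label each node with its image under $q$. For an element
$u$ of $\E$, let $T_u$ be the set of nodes whose label contains $u$. It is the
union of the subtrees belonging to the elements of $q^{-1}(u)$. If there are
several such elements, each is an entry of $\ct$ or $\dt$, so each of these
subtrees contains one of the adjacent nodes $\ct,\dt$. Hence $T_u$ is connected.

It remains to remove repeated labels. If nodes $s\neq t$ have the same label,
delete the first edge of the path from $s$ to $t$, and merge $s$ with $t$. The
result is a tree. If $T_u$ contained the deleted edge, then it contained $s$ and
hence $t$, and the merge rejoins its two pieces. So every $T_u$ stays connected.
Repeating this step yields a join-tree for $\E$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:tuplewise}]
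A homomorphism $h$ induces the consistent map $\ct\mapsto h(\ct)$. This map
determines $h$, since every element occurs in a tuple. Conversely, let $\mu$ be
consistent. It preserves arities, so we can let $h(c_i)$ be the $i$-th entry of
$\mu(\ct)$. Occurrences of an element in equal or adjacent nodes get the same
value, and the nodes containing the element are connected. So $h$ is well
defined. The condition on atomic types makes it a homomorphism, and it
induces~$\mu$.
\end{proof}

\section{Connection to Logic}\label{sec:logic}

We recall the logic and the game from~\cite{SS25}, and then prove
Theorem~\ref{thm:logic}.

\subsection{Guarded Counting Logic}

The formulas of $\GFC$ are built from atoms $R(z_1,\dots,z_\ell)$ and $x=y$ by
negation, conjunction, and the rule
\[
\exists^{\ge n}\bm{v}\,.\,\bigl(R(\bm{z})\wedge\psi\bigr).
\]
Here $n\geq1$, all free variables of $\psi$ occur in $\bm{z}$, and $\bm{v}$ is a
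tuple of distinct variables from $\bm{z}$. The formula says that at least $n$
tuples of values for $\bm{v}$ satisfy $R(\bm{z})\wedge\psi$. Allowing $\bm{v}$ to
be empty adds nothing, since the formula then means $R(\bm{z})\wedge\psi$ for
$n=1$ and is false for $n>1$. Substituting variables for free variables, after
renaming bound ones, keeps a formula in $\GFC$. The \emph{guard-depth} of a
formula is the nesting depth of its quantifiers.

\subsection{The Guarded-Game}

A \emph{configuration} is a pair $(\at,\bt)\in V(\A)^k\times V(\B)^k$ with
$k\geq0$. It is \emph{distinguishing} if $\stp(\at)\ne\stp(\bt)$, or if
$\atp((a_{i_1},\dots,a_{i_\ell}))\neq\atp((b_{i_1},\dots,b_{i_\ell}))$ for some
$i_1,\dots,i_\ell\in[k]$. In one round from $(\at,\bt)$, Spoiler names a symbol
$R$, Duplicator names a bijection $\pi\colon R^\A\to R^\B$, and Spoiler chooses
$\ct\in R^\A$. The next configuration is $(\ct,\pi(\ct))$. Duplicator loses if
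she has no bijection, if the next configuration is distinguishing, or if
$\stp(\at,\ct)\neq\stp(\bt,\pi(\ct))$.

She \emph{survives $m$ rounds} from a configuration if it is not distinguishing
and she can avoid losing in the next $m$ rounds. She wins the game on $\A,\B$ if,
for every $m$, she survives $m$ rounds from the empty configuration. Otherwise
Spoiler wins.

\subsection{RCR, the Game and the Logic are Equivalent}

\begin{lemma}\label{lem:game}
If RCR does not distinguish $\A$ and $\B$, then Duplicator wins the game on
$\A,\B$.
\end{lemma}

\begin{lemma}\label{lem:ef}
Suppose that Duplicator survives $m$ rounds from $(\at,\bt)$, and let
$\varphi\in\GFC$ have guard-depth at most $m$. Let $\alpha,\beta$ be assignments
such that each free variable $x$ of $\varphi$ has an index $i$ with
$\alpha(x)=a_i$ and $\beta(x)=b_i$. Then $(\A,\alpha)\models\varphi$ if and only
if $(\B,\beta)\models\varphi$.
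\end{lemma}

\begin{lemma}\label{lem:logic}
If $\A$ and $\B$ satisfy the same $\GFC$-sentences, then RCR does not distinguish
them.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:logic}]
By contraposition, Lemma~\ref{lem:game} gives $3\Rightarrow1$, and
Lemma~\ref{lem:ef} for the empty configuration gives $2\Rightarrow3$. Since
$\GFC$ is closed under negation, Lemma~\ref{lem:logic} gives $1\Rightarrow2$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:game}]
In configuration $(\at,\bt)$, Duplicator answers $R$ with the bijection
$\pi=\pi_{\at,\bt}$ of Lemma~\ref{lem:bij}, which restricts to a bijection
$R^\A\to R^\B$. This meets the condition on $\stp(\at,\ct)$, and every non-empty
configuration reached satisfies $\at\sim\bt$. We check that such a configuration
is not distinguishing. Clearly $\stp(\at)=\stp(\bt)$. If
$\ct=(a_{i_1},\dots,a_{i_\ell})\in R^\A$, then $\pi(\ct)\in R^\B$, and
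$\stp(\bt,\pi(\ct))=\stp(\at,\ct)$ contains all pairs $(i_j,j)$. Hence
$(b_{i_1},\dots,b_{i_\ell})=\pi(\ct)\in R^\B$. The converse is symmetric.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:ef}]
We use induction on $\varphi$. For atoms the claim holds because $(\at,\bt)$ is
not distinguishing, and the Boolean cases are immediate. Let
$\varphi=\exists^{\ge n}\bm{v}\,.\,(R(\bm{z})\wedge\psi)$. The values of $\bm{v}$
counted in $\A$ correspond one-to-one to the tuples $\ct\in R^\A$ such that
\begin{enumerate}[label=(\roman*)]
\item $c_j=c_{j'}$ whenever $z_j$ and $z_{j'}$ are the same variable,
\item $c_j=\alpha(z_j)$ whenever $z_j$ is free in $\varphi$, and
\item $\psi$ holds under $\bm{z}\mapsto\ct$.
\end{enumerate}
The same is true in $\B$, with $\beta$. Let $\pi$ be Duplicator's answer to $R$.
Then $\ct$ satisfies these conditions exactly if $\pi(\ct)$ does. For (i) this
follows from $\stp(\ct)=\stp(\pi(\ct))$, and for (ii) from
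$\stp(\at,\ct)=\stp(\bt,\pi(\ct))$. Given (i), it follows for (iii) from the
induction hypothesis, as she survives $m-1$ rounds from $(\ct,\pi(\ct))$. So the
two counts are equal.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:logic}]
For $R\in\sigma$ of arity $\ell$ and $\psi(y_1,\dots,y_\ell)\in\GFC$, let
$f_{R,\psi}$ be the indicator function of the set of tuples in $R^\A\cup R^\B$
that satisfy $\psi$ in their own structure. Let $F$ consist of these functions
and zero. We verify the hypotheses of Lemma~\ref{lem:test}. Taking $y_1=y_1$ for
$\psi$ gives $\one_R$, and a product is either zero or given by a conjunction, so
(F1) holds. The sentences $\exists^{\ge n}\bm{y}\,.\,(R(\bm{y})\wedge\psi)$ give
(F3).

For (F2), let $f=f_{R,\psi}$ and $\at\approx\bt$. Pick
$Q\in\atp(\at)=\atp(\bt)$, say of arity $k$. We may assume
$\tau\subseteq[k]\times[\ell]$, as otherwise $S_\tau f$ vanishes at $\at$ and
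$\bt$. Take new variables $x_1,\dots,x_k$. For $j\in[\ell]$, let $z_j=x_i$ for
some $i$ with $(i,j)\in\tau$ if there is one, and let $z_j=y_j$ otherwise. Let
$\bm{v}$ list the $y_j$ that remain in $\bm{z}$. The formula
\[
\chi_n(x_1,\dots,x_k)\ =\ \bigwedge_{(i,j)\in\tau}(x_i=z_j)\ \wedge\
\exists^{\ge n}\bm{v}\,.\,\bigl(R(\bm{z})\wedge\psi(\bm{z})\bigr)
\]
holds at a tuple of arity $k$ exactly if $S_\tau f$ is at least $n$ there. Since
$f_{Q,\chi_n}\in F$ for every $n\ge1$, we get
$(S_\tau f)(\at)=(S_\tau f)(\bt)$.
\end{proof}

\section{Implementing RCR in \texorpdfstring{$O(N\log N)$}{O(N log N)}}
\label{sec:time}

Consider a directed multigraph with labeled arcs, loops allowed. A partition of
its vertices is \emph{equitable} if any two vertices in the same class have, for
each label and each class, equally many outgoing arcs with that label into that
class. We use the following standard result.

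\begin{theorem}[Berkholz, Bonsma and Grohe~\cite{BBG17}]\label{thm:bbg}
Such a graph has an equitable partition that is refined by all others. For $n$
vertices and $m$ arcs, this \emph{coarsest} equitable partition can be computed
in time $O((n+m)\log(n+m))$.
\end{theorem}

An \emph{index sequence} is a tuple $I=(i_1,\dots,i_p)\in[r]^p$ with
$1\le p<2r$. The \emph{projection} $\at_I=(a_{i_1},\dots,a_{i_p})$ is defined if
no $i_t$ exceeds $\ar(\at)$.

\begin{definition}
The graph $H$ has the tuples in $X$ as vertices, and one new vertex $v_{\bm{s}}$
for each $\bm{s}$ that is a projection of a tuple in $X$. Each $\at\in X$ has a
loop labeled $R$ for each $R\in\atp(\at)$. Whenever $\at_I$ is defined, $\at$ and
$v_{\at_I}$ are joined in both directions by arcs labeled $I$.
\end{definition}

\begin{lemma}\label{lem:graph}
The coarsest equitable partition of $H$ divides $X$ into the stable classes.
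\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:time}]
Let $\B$ be a copy of $\A$, so that $|X|=2N$. There are fewer than $2r^{2r}$
index sequences, so $H$ has $O(N)$ vertices and arcs. We build it in time
$O(N\log N)$ by sorting the tuples and their projections. Now apply
Theorem~\ref{thm:bbg} and Lemma~\ref{lem:graph}.
\end{proof}

The number of projections per tuple is $2^{O(r\log r)}$, which matches the
dependence on $r$ in~\cite{SS25}. For arbitrary $\B$, the same computation
decides whether RCR distinguishes $\A$ and $\B$: one checks whether all stable
classes are balanced.

\begin{proof}[Proof of Lemma~\ref{lem:graph}]
For index sequences $I,J$ of the same length $p$, let
$\tau(I,J)=\{(i_t,j_t):t\in[p]\}$. Then $\tau(I,J)\subseteq\stp(\at,\ct)$ says
that $\at_I$ and $\ct_J$ are defined and equal. So, if $\at_I$ is defined and
$Y\subseteq X$,
\begin{equation}\label{eq:path}
(S_{\tau(I,J)}\one_Y)(\at)=\text{the number of $J$-arcs from $v_{\at_I}$ into $Y$.}
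\end{equation}
Every operator $S_\tau$ has the form $S_{\tau(I,J)}$. Indeed, view $\tau$ as the
edge set of a bipartite graph on two copies of $[r]$. A spanning forest has fewer
than $2r$ edges, and its equations $a_i=c_j$ imply the others.

Let $\equiv$ be the coarsest equitable partition. Because of the loops, each set
$R^\A\cup R^\B$ is a union of $\equiv$-classes. Let $F$ consist of the indicator
functions of all unions of $\equiv$-classes within $X$. Then (F1) holds, and
$\approx$ is the restriction of $\equiv$ to $X$. For (F2), let $\at\equiv\bt$ in
$X$ and consider $S_{\tau(I,J)}$. The two tuples have the same arity. If $\at_I$
and $\bt_I$ are undefined, both values are zero. Otherwise, the unique $I$-arcs
leaving $\at$ and $\bt$ end in $v_{\at_I}$ and $v_{\bt_I}$. So
$v_{\at_I}\equiv v_{\bt_I}$, and~\eqref{eq:path} gives (F2). By
Lemma~\ref{lem:test}, $\equiv$ refines $\sim$ on $X$.

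Conversely, extend the partition $\sim$ to the new vertices: two of them share a
class if they have equally many $J$-arcs into $K$, for every $J$ and every stable
class $K$. The condition for being equitable then holds at the new vertices.
Tuples $\at\sim\bt$ have the same loops and the same arity.
By~\eqref{eq:stable}, all functions $S_\tau\one_K$ agree on them.
By~\eqref{eq:path}, $v_{\at_I}$ and $v_{\bt_I}$ therefore share a class whenever
they are defined (neither has a $J$-arc if $J$ and $I$ differ in length). So the
extended partition is equitable, and it refines $\equiv$.
\end{proof}

\section{Final Remarks}\label{sec:final}

The second half of the proof of Theorem~\ref{thm:hom} did not assume that $\C$ is
connected. Together with Theorem~\ref{thm:logic}, we thus obtain the combined
theorem of~\cite{SS25}.

\begin{maintheorem}
Any two $\sigma$-structures $\A$ and $\B$ satisfy either all or none of the
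following.
\begin{enumerate}
\item RCR does not distinguish them.
\item $\hom(\C,\A)=\hom(\C,\B)$ for every acyclic $\sigma$-structure $\C$.
\item They satisfy the same sentences of $\GFC$.
\item The Guarded-Game on $\A,\B$ is won by Duplicator.
\end{enumerate}
\end{maintheorem}

Lemma~\ref{lem:test} mentions neither acyclicity nor logic, so it may be useful
for comparing RCR with other formalisms. We leave open whether a version of
Lemma~\ref{lem:glue} gives an equally direct proof of the extension to bounded
generalized hypertree width in~\cite{ACG26}.

\end{document}
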